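\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\kbar}{\overline{\Bbbk}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Moduli of hypersurfaces in characteristic 2]
{Rationality of moduli of cubic and quartic hypersurfaces in characteristic 2}
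\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli spaces of cubic threefolds, cubic fourfolds and
quartic surfaces are rational over every field of characteristic $2$.
On the way we obtain canonical forms for general cubics in five and six
variables. In particular, a general cubic threefold has a canonical
hyperplane section isomorphic to the Fermat cubic surface, and the moduli
space of cubic fourfolds is birational to the quotient of a
$20$-dimensional vector space by an explicit finite group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\calH_{d,n}$ be the coarse moduli space of smooth hypersurfaces of
degree $d\ge 3$ in $\bbP^n$ over a field $\bbk$.
It is unirational by construction, and it is a long-standing problem to
decide whether it is rational (see \S2.4 of \cite{Luroth}).
The aim of this paper is to settle this problem in characteristic $2$ for
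cubic threefolds, cubic fourfolds and quartic surfaces.

Over the complex numbers, the case $n=1$ was completed by F.~Bogomolov and
P.~Katsylo~\cite{BK}. For $n=2$, work of N.~Shepherd-Barron, Katsylo,
C.~B\"ohning, H.-C.~Graf von Bothmer and J.~Kr\"oker gives rationality
outside a list of fifteen degrees \cite{BBK}.
Much less is known for $n\ge 3$: the only case recorded in the survey
\cite{Bohning} is the classical one of cubic surfaces.
I.~Dolgachev and A.~Duncan proved that the moduli space of cubic surfaces
is rational over algebraically closed fields of every characteristic
(Theorem~7.1 of \cite{DD}).
To our knowledge, none of the spaces $\calH_{3,4}$, $\calH_{3,5}$,
$\calH_{4,3}$ was known to be rational in any characteristic.

The usual methods for proving rationality start from an equivariant
fibration of the space of forms, and for forms of low degree such
fibrations are scarce. In characteristic $2$ there is a linear one, because
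the space of forms is a reducible representation.
We use it to replace the general linear group by smaller and smaller
subgroups, until the invariants can be computed by hand.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\bbk$ be any field of characteristic $2$.
The moduli spaces of smooth cubic threefolds, smooth cubic fourfolds and
smooth quartic surfaces are rational over $\bbk$.
\end{thm}

Table~\ref{tbl:summary} shows, in each case, the fibration from which the
proof starts and the quotient to which the problem is reduced.
Here $V$ is the space of linear forms.
The arguments depend on the characteristic in an essential way, and we make
no claim in characteristic different from $2$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|l|}
\hline
Hypersurfaces & dim & Fibration & Final quotient\\
\hline
cubic threefolds & 10 & $S^3V\to\Lambda^3V$ & $\bbA^4/\GU_4(2)$\\
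cubic fourfolds & 20 & $S^3V\to\Lambda^3V$ & $\bbG_m^4/\frakS_3$\\
quartic surfaces & 19 & $S^4V\to S^4V/\text{squares}$ & $\bbG_m^5/D_8$\\
\hline
\end{tabular}
\medskip
\caption{The three moduli spaces.}
\label{tbl:summary}
\end{table}

\subsection{Canonical forms for cubics}

In characteristic $2$, deleting from a cubic form all monomials divisible
by a square produces an alternating $3$-tensor, independently of the
coordinates. For four variables this tensor is the \emph{canonical point}
of a cubic surface, introduced in \S4.1 of \cite{DD} and used there to prove
rationality. For five variables it determines a hyperplane of $\bbP^4$, and
for six variables a pair of disjoint planes of $\bbP^5$.
Combining this with the classification of Hermitian cubics gives the
following forms.

\begin{thm}\label{thm:forms}
Let $\bbk$ be algebraically closed of characteristic $2$.
\begin{enumerate}
\item A general cubic threefold has an equation
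\begin{equation}\label{eq:threefold}
\sum_{i=1}^4x_i^3+z\sum_{i<j}a_{ij}x_ix_j+z^2\sum_{i=1}^4b_ix_i+cz^3=0 .
\end{equation}
The hyperplane $z=0$ is canonical, and the equation is unique up to an
action of $\GU_4(2)$ and the scaling of $z$.
\item A general cubic fourfold has an equation
\begin{equation}\label{eq:fourfold}
\sum_{i=1}^3(x_i^2y_i+x_iy_i^2)+C_1(x_1,x_2,x_3)+C_2(y_1,y_2,y_3)=0,
\end{equation}
where $C_1,C_2$ are cubic forms. The pair $(C_1,C_2)$ is unique up to a
linear action of $\GL_3(\bbF_4)\rtimes\frakS_2$.
\end{enumerate}
\end{thm}

Thus a general cubic fourfold can be recovered from two ternary cubics
together with finite data. To deduce rationality we also need a covariant,
special to characteristic $2$, that attaches a Hermitian cubic to a general
ternary cubic (Lemma~\ref{lem:covariant}).

\subsection{Quartic surfaces}

Working modulo squares is a known way to study plane quartics in
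characteristic $2$; see \cite{NR}.
For quartic surfaces we do not obtain a canonical form. Instead we show that
$\PGL_4$ still acts generically freely modulo squares.
The ten coefficients of the square monomials can then be traded for other
data, and they are just enough to add a pair of skew lines and then a pair
of points on each line. What remains is a monomial action of the dihedral
group $D_8$ of order $8$.

The passage to monomial actions on the cycles of a graph, used here and
for cubic fourfolds, is the method of C.~Procesi and E.~Formanek for generic
matrices \cite{Procesi,Formanek}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the tools for comparing quotients, in a
form valid in positive characteristic.
Section~\ref{sec:hermitian} treats Hermitian cubics.
The three moduli spaces are studied in Sections~\ref{sec:threefolds},
\ref{sec:fourfolds} and \ref{sec:quartics}, and the two theorems are deduced
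in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on $\bbk$ has characteristic $2$. Varieties are geometrically
integral and quasi-projective, and all groups that act on them are smooth
and affine.
Every group, variety and map that we construct is defined over $\bbF_2$.
Equivariance, birationality and freeness can be checked over the algebraic
closure $\kbar$, and we do so without comment.

If $G$ acts on $X$, then $X/G$ denotes any variety with function field
$\bbk(X)^G$. We write $\sim$ for birational equivalence over $\bbk$, and
$\sim_G$ for equivariant birational equivalence.
Groups act trivially on factors written as $\bbA^r$.
The space $\calH_{d,n}$ is the geometric quotient of the set of smooth forms
(see Proposition~4.2 of \cite{GIT}), so
\[
\calH_{d,n}\sim S^dV/\GL(V),\qquad \dim V=n+1 .
\]

\subsection{Generically free actions}

An action is \emph{generically free} if the scheme-theoretic stabilizer of a
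general point is trivial. Equivalently, a general point has trivial
stabilizer both in $G(\kbar)$ and in the Lie algebra of $G$.
In this case a dense $G$-stable open subset of $X$ is a $G$-torsor over a
variety (Theorem~4.7 of \cite{BF}).

By an \emph{affine bundle} on a $G$-variety we mean an equivariant torsor
under an equivariant vector bundle. The following is the no-name lemma;
see \cite{BK}, and \cite{RV} for arbitrary fields.

\begin{lem}\label{lem:noname}
Suppose $G$ acts generically freely on $X$.
\begin{enumerate}
\item If $E\to X$ is an affine bundle of rank $r$, then
$E\sim_GX\times\bbA^r$.
\item Let $Y$ be a $G$-variety whose twist by any $G$-torsor over any field
$K\supseteq\bbk$ is $K$-rational. Then
$X\times Y\sim_GX\times\bbA^{\dim Y}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K=\bbk(X)^G$, and descend along the $G$-torsor over $K$ defined by $X$.
In (1) we get a torsor under a $K$-vector space, which is an affine space.
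In (2) we get a twist of $Y$. In both cases we choose a birational map to
affine space over $K$ and pull it back to $X$.
\end{proof}

In particular, an affine bundle of rank $r$ over $X$ may be replaced by
$X\times E'$ for any representation $E'$ of dimension $r$.

For monomial actions, generic freeness is easy to recognize.

\begin{lem}\label{lem:monomial}
Let $T$ be a split torus and $\Gamma$ a finite group.
Suppose $T\rtimes\Gamma$ acts linearly on $Q$, permuting the lines spanned by
a basis of weight vectors. If the weights generate the character group of $T$
and $\Gamma$ acts faithfully on $\bbk(Q)^T$, then the action is generically
free. The field $\bbk(Q)^T$ is generated by the invariant Laurent monomials.
\end{lem}

\begin{proof}
The points with nonzero coordinates form a torus, and $T$ embeds in it as a
closed subgroup. The group $\Gamma$ acts faithfully, hence generically
freely, on the quotient torus.
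\end{proof}

\subsection{Slices}

Let $G$ act on a smooth variety $Q$. Let $H\subseteq G$ be a smooth closed
subgroup that meets every component of $G$.
A smooth closed $H$-stable subvariety $\Sigma\subseteq Q$ is a \emph{slice}
with group $H$ if the following two conditions hold over $\kbar$:
\begin{enumerate}
\item[(S1)] for general $\sigma\in\Sigma$, if $g\sigma\in\Sigma$ then $g\in H$;
\item[(S2)] for some $\sigma\in\Sigma$, we have
$\operatorname{Lie}(G)\sigma+T_\sigma\Sigma=T_\sigma Q$.
\end{enumerate}
We allow $\Sigma$ to be a point.

\begin{lem}\label{lem:slice}
Let $\Sigma\subseteq Q$ be a slice with group $H$.
\begin{enumerate}
\item Let $E\to Q$ be a smooth surjective $G$-morphism with geometrically
irreducible fibers, and let $E_\Sigma$ be the preimage of $\Sigma$.
Then $G\times^HE_\Sigma\to E$ is birational, so $E/G\sim E_\Sigma/H$.
\item Any $H$-equivariant rational map from $\Sigma$ to a $G$-variety induces
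a $G$-equivariant rational map on $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $G\times^H\Sigma$ is irreducible. Its map to $Q$ is dominant and
separable by (S2), and generically injective by (S1). Hence it is birational.
This gives (2), and (1) follows by base change.
\end{proof}

\section{Hermitian cubics}\label{sec:hermitian}

Let $W$ be a vector space with basis $x_1,\dots,x_m$, and let $W^{(2)}$ be its
Frobenius twist, which we identify with the span of the $x_i^2$ in $S^2W$.
Since the characteristic is $2$, the exterior algebra is a quotient of the
symmetric algebra. This gives an exact sequence of representations
\begin{equation}\label{eq:sequence}
0\longrightarrow W\otimes W^{(2)}\longrightarrow S^3W
\overset{\pi}{\longrightarrow}\Lambda^3W\longrightarrow0 .
\end{equation}
We call the elements $\sum c_{ij}x_ix_j^2$ of the kernel \emph{Hermitian
cubics}. They are the case $q=2$ of the $q$-bic forms of \cite{Cheng}.
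A Hermitian cubic is \emph{nondegenerate} if the matrix $c=(c_{ij})$ is
invertible.

Let $g^{(2)}$ be the matrix obtained by squaring the entries of $g$. Then
$g\in\GL(W)$ acts by $c\mapsto g\,c\,{}^tg^{(2)}$. Put
\[
\Phi_m=x_1^3+\dots+x_m^3 ,
\]
and let $U_m$ be its stabilizer. The next lemma is well known; compare
\cite{Beauville,Cheng}.

\begin{lem}\label{lem:fermat}
The group $U_m$ is finite \'etale, and $U_m(\kbar)$ is the unitary group
$\GU_m(2)\subset\GL_m(\bbF_4)$.
The point $\Phi_m$ is a slice in $W\otimes W^{(2)}$ with group $U_m$.
\end{lem}

\begin{proof}
The differential of $g\mapsto g\,{}^tg^{(2)}$ at the identity is the identity
map. This gives (S2) and shows that $U_m$ is \'etale.
If $g\,{}^tg^{(2)}=1$, then $g^{(2)}={}^tg^{-1}$, so squaring the entries
twice returns $g$. Thus $g$ has entries in $\bbF_4$.
\end{proof}

The following result is due to D.~Carlisle and P.~Kropholler \cite{CK}.
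We include the short proof.

\begin{lem}\label{lem:unitary}
If $m=4$, then $W/U_4$ is rational over $\bbk$.
\end{lem}

\begin{proof}
Let $w=(w_1,\dots,w_4)$ be the coordinates on $W$. Write $w^{[a]}$ for the
vector with entries $w_i^{2^a}$, and put $\lambda_j=\sum_iw_i^{1+2^j}$.
For odd $j$ the function $\lambda_j$ is $U_4$-invariant. It suffices to show
that $\kbar(w)^{U_4}$ equals
$L=\kbar(\lambda_1,\lambda_3,\lambda_5,\lambda_7)$.

The standard dot product satisfies
\[
w^{[a]}\cdot w^{[b]}=\lambda_{b-a}^{2^a}\qquad(a\le b).
\]
By the Moore determinant, both $w^{[0]},w^{[2]},w^{[4]},w^{[6]}$ and
$w^{[1]},w^{[3]},w^{[5]},w^{[7]}$ are bases of $\kbar(w)^4$.
Write $w^{[8]}=\sum_{a=0}^3d_aw^{[2a]}$.
Taking dot products with the second basis gives an invertible linear system
for the $d_a$, all of whose coefficients lie in $L$. Hence $d_a\in L$.

The $d_a$ are the Dickson invariants, which generate the fixed field of
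$\GL_4(\bbF_4)$ \cite{Dickson}. So $L$ is the fixed field of a subgroup of
$\GL_4(\bbF_4)$. This subgroup contains $\GU_4(2)$ and fixes $\lambda_1$, so
it equals $\GU_4(2)$.
\end{proof}

The sequence \eqref{eq:sequence} also exists for ternary forms, and there we
can go back from arbitrary cubics to Hermitian ones by a rational map.

\begin{lem}\label{lem:covariant}
If $m=3$, there is a $\GL(W)$-equivariant rational map
\[
h\colon S^3W\dashrightarrow W\otimes W^{(2)}
\]
whose general value is nondegenerate.
\end{lem}

\begin{proof}
Let $\Sigma$ be the space of forms $s\Phi_3+ax_1x_2x_3$, which defines the
Hesse pencil (see \cite{AD}). Let $H=\bbG_m\cdot U_3$. We claim that $\Sigma$
is a slice with group $H$.

The nine base points of the pencil are exactly the $\bbF_4$-points of the
curve $\Phi_3=0$. They are the transverse intersection of two cubics, so
$\Sigma$ is the space of all cubic forms vanishing on them. Therefore $U_3$,
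and hence $H$, preserves $\Sigma$.

The identity
\[
s\Phi_3+ax_1x_2x_3
=sx_1^3+s(x_2+x_3)^3+x_2x_3\bigl(s(x_2+x_3)+ax_1\bigr)
\]
shows that $(0:1:1)$ is a flex of every smooth member. By symmetry, the base
points are the nine flexes of every smooth member.
So if $\sigma\in\Sigma$ is smooth and $g\sigma\in\Sigma$, then $g$ preserves
the base points and hence $\Sigma$. It then preserves the line
$\Sigma\cap\ker\pi$, which is spanned by $\Phi_3$. Thus $g\in H$, proving (S1).
At $\sigma=\Phi_3$ the Lie algebra produces all of $\ker\pi$, and $\Sigma$
contains $x_1x_2x_3$. This proves (S2).

An element of $\GU_3(2)$ fixes $\Phi_3$ and is defined over $\bbF_4$. It
therefore acts on $\Sigma$ by $(s,a)\mapsto(s+\gamma a,\delta a)$ with
$\gamma\in\bbF_4$ and $\delta\in\bbF_4^\times$. Hence $a^3$ and
$s^4+sa^3=\prod_{\gamma\in\bbF_4}(s+\gamma a)$ are invariant. The map
\[
s\Phi_3+ax_1x_2x_3\longmapsto\frac{s^4+sa^3}{a^3}\,\Phi_3
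\]
is thus $U_3$-equivariant. It is homogeneous of degree one, so it is
$H$-equivariant. Now apply Lemma~\ref{lem:slice}(2).
\end{proof}

\section{Cubic threefolds}\label{sec:threefolds}

Let $V=W\oplus\bbk z$, where $W$ has basis $x_1,\dots,x_4$.
Let $N\cong\bbG_a^4$ be the group of substitutions $x_i\mapsto x_i+v_iz$
fixing $z$, and let $\bbG_m$ act by scaling $z$. Put
\[
G_1=N\rtimes(U_4\times\bbG_m),\qquad
E_1=\Phi_4+zS^2W+z^2W+\bbk z^3 .
\]

\begin{lem}\label{lem:threefoldSlice}
The natural map $\GL(V)\times^{G_1}E_1\to S^3V$ is birational.
\end{lem}

\begin{proof}
Let $P$ be the stabilizer of the line $\bbk z$.
We first check that $\Sigma=z\wedge\Lambda^2W$ is a slice in $\Lambda^3V$ with
group $P$. Let $\omega\in\Lambda^2W$ be nondegenerate. Then
$w\mapsto w\wedge\omega$ is an isomorphism $W\to\Lambda^3W$.
Hence the multiples of $z$ are the only vectors $v$ with
$v\wedge z\wedge\omega=0$, which gives (S1).
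The endomorphisms sending $z$ into $W$ and $W$ to zero take $z\wedge\omega$
to all of $\Lambda^3W$, which gives (S2).

The preimage $\pi^{-1}(\Sigma)$ consists of the cubics whose reduction modulo
$z$ is Hermitian. This reduction is a $P$-equivariant linear surjection onto
$W\otimes W^{(2)}$, where $P$ acts through $\GL(V/\bbk z)=\GL(W)$.
By Lemma~\ref{lem:fermat}, the point $\Phi_4$ is a slice with group $G_1$, and
its preimage is $E_1$. Apply Lemma~\ref{lem:slice} twice.
\end{proof}

\begin{prop}\label{prop:threefolds}
We have $\calH_{3,4}\sim(W/U_4)\times\bbA^6$.
\end{prop}

\begin{proof}
The scalars $\mu_3\subset G_1$ act trivially on $E_1$; put
$\overline G_1=G_1/\mu_3$.
Let $B$ be the quotient of the affine space $E_1$ by the $G_1$-stable linear
space $z^2V$. Its points are the forms $\Phi_4+zq$ with $q\in S^2W$, and
$E_1\to B$ is an affine bundle of rank $5$. The group $N$ acts on $B$ by
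\begin{equation}\label{eq:translation}
q\longmapsto q+\textstyle\sum_iv_ix_i^2 .
\end{equation}
So $N$ acts freely, with quotient $z\Lambda^2W$.

We claim that $\overline G_1$ acts generically freely on $B$. It suffices to
check this for $(U_4\times\bbG_m)/\mu_3$ on $z\Lambda^2W$.
The Lie algebra is that of $\bbG_m$, which acts with weight one.
Suppose $(g,t)$ fixes a general point. As $U_4$ is finite, $g$ must act on
$\Lambda^2W$ as a scalar. Then $g$ preserves every plane in $W$, so it is a
scalar $\zeta$, with $\zeta^3=1$. It follows that $t=\zeta^{-2}=\zeta$, so
$(g,t)\in\mu_3$. This proves the claim.

Let $E'=z^2W\oplus\bbk z^3$, with the evident action of $U_4\times\bbG_m$ and
the trivial action of $N$. This is a $5$-dimensional representation of
$\overline G_1$. By Lemmas~\ref{lem:threefoldSlice} and \ref{lem:noname},
\[
\calH_{3,4}\sim(B\times E')/G_1\sim(z\Lambda^2W\times E')/(U_4\times\bbG_m).
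\]
The group $(U_4\times\bbG_m)/\mu_3$ also acts generically freely on $E'$.
Indeed, if $(g,t)$ fixes a general point, then $t^3=1$ and $g=t^{-2}=t$, while
$\bbG_m$ acts on $z^3$ with odd weight. So the last quotient is birational to
$E'/(U_4\times\bbG_m)\times\bbA^6$.

Finally, $z^2W+z^3$ is a slice in $E'$ with group $U_4\times\mu_3$. The second
factor acts on $W$ by scalars that already lie in $U_4$. Hence
$E'/(U_4\times\bbG_m)\sim W/U_4$.
\end{proof}

\section{Cubic fourfolds}\label{sec:fourfolds}

Let $V=X\oplus Y$, with bases $x_1,x_2,x_3$ and $y_1,y_2,y_3$.
Let $\tau$ be the involution $x_i\leftrightarrow y_i$, and put
\begin{gather*}
G_2=(\GL(X)\times\GL(Y))\rtimes\langle\tau\rangle,\\
R=(X^{(2)}\otimes Y)\oplus(X\otimes Y^{(2)}),\qquad
E_2=S^3X\oplus S^3Y\oplus R\subset S^3V .
\end{gather*}

\subsection{The canonical pair of planes}

\begin{lem}\label{lem:fourfoldSlice}
The natural map $\GL(V)\times^{G_2}E_2\to S^3V$ is birational.
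\end{lem}

\begin{proof}
Since $E_2$ is the preimage under $\pi$ of
$\Sigma=\Lambda^3X\oplus\Lambda^3Y$, it is enough to show that $\Sigma$ is a
slice with group $G_2$.
Let $\sigma\in\Sigma$ have both components nonzero. The contraction of
$\sigma$ with $(\xi,\eta)\in X^*\oplus Y^*$ is the sum of an element of
$\Lambda^2X$ and an element of $\Lambda^2Y$. It has rank at most $2$ exactly
when $\xi=0$ or $\eta=0$. So $\sigma$ determines the unordered pair $\{X,Y\}$,
which gives (S1).
The subspaces $\Hom(X,Y)$ and $\Hom(Y,X)$ of the Lie algebra take $\sigma$
onto $\Lambda^2X\otimes Y$ and $X\otimes\Lambda^2Y$. This gives (S2).
\end{proof}

\begin{lem}\label{lem:lang}
The point $\Psi=\sum_i(x_i^2y_i+x_iy_i^2)$ is a slice in $R$ for the action of
$G_2$. Its stabilizer is finite \'etale, with group of geometric points
$\GL_3(\bbF_4)\rtimes\langle\tau\rangle$.
\end{lem}

\begin{proof}
Write elements of $R$ as pairs of matrices. Then $(g,g')$ sends $\Psi$ to
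$(g^{(2)}\,{}^tg',\ g\,{}^tg'^{(2)})$. The differential of this map at the
identity is $(\xi,\xi')\mapsto({}^t\xi',\xi)$, which is bijective.
The pair $(g,g')$ fixes $\Psi$ if and only if ${}^tg'=(g^{(2)})^{-1}$ and $g$
has entries in $\bbF_4$. Also $\tau$ fixes $\Psi$.
\end{proof}

\subsection{Reduction to a monomial group}

Let $T$ be the diagonal torus of $G_2$, acting on $x_i$ and $y_i$ by
characters $s_i$ and $t_i$, written additively. Let $\frakS_3$ permute the
indices of the $x_i$ and the $y_i$ simultaneously, and put
\[
N_1=T\rtimes(\frakS_3\times\langle\tau\rangle).
\]
Let $\Sigma_1\subset\Hom(X,Y)\oplus\Hom(Y,X)$ be the space of pairs of diagonal
matrices, with entries $a_1,a_2,a_3$ and $b_1,b_2,b_3$.

\begin{lem}\label{lem:toMonomial}
We have $\calH_{3,5}\sim(S^3X\oplus S^3Y\oplus\Sigma_1)/N_1$.
\end{lem}

\begin{proof}
Let $(C_1,C_2)\in S^3X\oplus S^3Y$ be general. By Lemma~\ref{lem:covariant},
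the tensors $h(C_1)$ and $h(C_2)$ define isomorphisms $X^*\to X^{(2)}$ and
$Y^*\to Y^{(2)}$. These give an isomorphism
\[
R':=(X^*\otimes Y)\oplus(X\otimes Y^*)\longrightarrow R
\]
that depends rationally and $G_2$-equivariantly on $(C_1,C_2)$. Hence
\[
E_2\sim_{G_2}S^3X\oplus S^3Y\oplus R' .
\]
It remains to check that $\Sigma_1$ is a slice in
$R'=\Hom(X,Y)\oplus\Hom(Y,X)$ with group $N_1$.

For general $(\alpha,\beta)\in\Sigma_1$, the eigenvalues $a_ib_i$ of
$\beta\alpha$ and $\alpha\beta$ are distinct and nonzero. The eigenlines are the
coordinate lines of $X$ and $Y$, matched according to their eigenvalues.
This gives (S1).
For $i\ne j$, an element $(\xi,\eta)$ of the Lie algebra changes the $(i,j)$
entries of $\alpha$ and $\beta$ by
\[
a_j\eta_{ij}-a_i\xi_{ij}\quad\text{and}\quad b_j\xi_{ij}-b_i\eta_{ij}.
\]
This linear system has determinant $a_ib_i-a_jb_j\ne0$, which gives (S2).
\end{proof}

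Let $Q_X\subset S^3X$ be the $7$-dimensional span of $x_1x_2x_3$ and the
monomials $x_i^2x_j$ with $i\ne j$. Define $Q_Y$ in the same way.
Let $T_X$ be the diagonal torus of $\GL(X)$, and put $N_X=T_X\rtimes\frakS_3$.

\begin{lem}\label{lem:triangle}
The group $N_X/\mu_3$ acts generically freely on $Q_X$, and
$(Q_X/N_X)\times\bbA^1$ is rational.
\end{lem}

\begin{proof}
The characters of $T_X/\mu_3$ are the combinations of the $s_i$ whose degree
is divisible by $3$. They are generated by the weights $2s_i+s_j$.

For $\{i,j,k\}=\{1,2,3\}$, let $z_{ik}$ be the coefficient of $x_i^2x_j$
divided by the coefficient of $x_1x_2x_3$. Up to a common sign, $z_{ik}$ has
weight $s_i-s_k$. The invariant Laurent monomials are therefore the cycles in
the complete directed graph on three vertices. They are generated by
\[
m_j=z_{ik}z_{ki},\qquad n_+=z_{12}z_{23}z_{31},\qquad n_-=z_{21}z_{32}z_{13},
\]
subject to $n_+n_-=m_1m_2m_3$. The group $\frakS_3$ permutes the $m_j$
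faithfully, and its odd elements exchange $n_+$ and $n_-$.
Lemma~\ref{lem:monomial} now gives the first assertion.

Let $t$ be a new invariant variable, and put $m_j'=tm_j$ and $n_\pm'=tn_\pm$.
Then $t=m_1'm_2'm_3'/(n_+'n_-')$. So $\bbk(Q_X)^{T_X}(t)$ is generated by the
five elements $m_j',n_\pm'$, which are algebraically independent and are
permuted by $\frakS_3$. By Lemma~\ref{lem:noname}, its fixed field is purely
transcendental over $\bbk(m_1',m_2',m_3')^{\frakS_3}$. The latter is generated
by the elementary symmetric functions.
\end{proof}

\begin{prop}\label{prop:fourfolds}
We have $\calH_{3,5}\sim(Q_X/N_X)\times\bbA^{16}$.
\end{prop}

\begin{proof}
Put $Q=Q_X\oplus Q_Y\oplus\Sigma_1$, a representation of $N_1/\mu_3$ of
dimension $20$, where $\mu_3$ consists of scalars on $V$.
Its weights include $2s_i+s_j$ and $t_i-s_i$, so they generate the character
group of $T/\mu_3$. The group $\frakS_3$ permutes the $T$-invariants $a_ib_i$
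faithfully. An element of $\frakS_3\tau$ takes the invariant $m_1$ of $Q_X$ to
a function on $Q_Y$, so it acts nontrivially.
By Lemma~\ref{lem:monomial}, $N_1/\mu_3$ acts generically freely on $Q$.

The representation in Lemma~\ref{lem:toMonomial} is the sum of $Q$ and the span
of the six cubes $x_i^3,y_i^3$. By Lemma~\ref{lem:noname}, we may replace this
span by the span $P$ of the six monomials $x_i^2y_i,x_iy_i^2$. Thus
\[
\calH_{3,5}\sim(Q\oplus P)/N_1 .
\]

Let $\Sigma_2\subset P$ be the span of the three forms $x_i^2y_i+x_iy_i^2$.
Let $N_X$ act on $X$ and on $Y$ by the same matrices. Then $\Sigma_2$ is a
slice in $P$ with group $N_X\times\langle\tau\rangle$.
Indeed, $\frakS_3\times\langle\tau\rangle$ preserves $\Sigma_2$, and an element
of $T$ takes a general point of $\Sigma_2$ into $\Sigma_2$ exactly when
$2s_i+t_i$ and $s_i+2t_i$ agree on it for every $i$. This says that $s_i$ and
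$t_i$ agree on it, which gives (S1). Condition (S2) holds because the
differentials of these six weights are those of $t_i$ and $s_i$, which are
linearly independent. Hence
\[
\calH_{3,5}\sim(Q\oplus\Sigma_2)/(N_X\times\langle\tau\rangle).
\]

Consider the linear surjection $Q\oplus\Sigma_2\to Q_X\oplus\bbk^2$ that sends
a point with components $C_1\in Q_X$, $C_2\in Q_Y$, $(a,b)\in\Sigma_1$ to
\[
\bigl(C_1(x)+C_2(x),\ \ a_1+a_2+a_3,\ \ b_1+b_2+b_3\bigr).
\]
It is equivariant if $N_X$ acts only on $Q_X$, and $\tau$ acts only on
$\bbk^2$, by exchanging the coordinates. Its kernel has dimension $23-9=14$.
The group $(N_X/\mu_3)\times\langle\tau\rangle$ acts generically freely on the
target, by Lemma~\ref{lem:triangle}. Therefore
\[
\calH_{3,5}\sim(Q_X/N_X)\times(\bbk^2/\langle\tau\rangle)\times\bbA^{14},
\]
and $\bbk^2/\langle\tau\rangle\sim\bbA^2$.
\end{proof}

\section{Quartic surfaces}\label{sec:quartics}

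Let $V$ have basis $x_1,\dots,x_4$, and let $G=\PGL(V)$ act on
$S^4V\otimes(\Lambda^4V)^{-1}$. The surjection $S^4V\to\Lambda^4V$ shows that
the coefficient of $x_1x_2x_3x_4$ is $G$-invariant.
Let $\calA$ be the affine space of quartics for which this coefficient is $1$.
Then
\[
\calH_{4,3}\sim\calA/G .
\]

The ten square monomials span a subrepresentation. Let $B$ be the quotient of
$\calA$ by it. The affine space $B$ has dimension $24$, and its coordinates are
the coefficients of the twelve monomials $x_i^3x_j$ and the twelve monomials
$x_i^2x_jx_k$.
Let $T\subset G$ be the diagonal torus and $\varepsilon_i$ the weight of $x_i$.
For $\{i,j,k,l\}=\{1,2,3,4\}$, the monomial $x_i^2x_jx_k$ has weight
$\varepsilon_i-\varepsilon_l$ in the twisted action. We call these twelve the
\emph{root monomials}.

Put $X=\langle x_1,x_3\rangle$ and $Y=\langle x_2,x_4\rangle$. Let $H\subset G$
be the stabilizer of the unordered pair $\{X,Y\}$. It is smooth of dimension
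$7$ and has two components. The images of $S^4X$ and $S^4Y$ modulo squares
span a $4$-dimensional $H$-stable space, with basis
$x_1^3x_3,\ x_3^3x_1,\ x_2^3x_4,\ x_4^3x_2$.
Let $B'$ be the quotient of $B$ by this space.

\subsection{Generic freeness}

\begin{lem}\label{lem:free}
The actions of $G$ on $B$ and of $H$ on $B'$ are generically free.
\end{lem}

\begin{proof}
We begin with the Lie algebras. It suffices to find one point with trivial
stabilizer in each case. Take
\[
\sigma=x_1x_2x_3x_4+\sum_{i\ne j}c_{ij}x_i^3x_j
\]
with general $c_{ij}$, and suppose that the class of a matrix $\xi$
annihilates $\sigma$ in $B$ or in $B'$. The coefficients of the root monomials
in $\xi\sigma$ depend linearly on the twelve off-diagonal entries of $\xi$, and
not on the diagonal ones. This linear map is bijective when all $c_{ij}$
vanish, hence also for general $c_{ij}$.
So $\xi$ is diagonal, with entries $d_1,\dots,d_4$.
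The monomials $x_i^3x_j$ with $i-j$ odd occur in both $B$ and $B'$, and give
\[
3d_i+d_j=d_1+d_2+d_3+d_4\qquad(i-j\text{ odd}).
\]
Varying $j$ gives $d_1=d_3$ and $d_2=d_4$, and then $d_1+d_2=0$.
Thus $\xi$ is scalar.

Now consider geometric points. By the Jordan decomposition, a nontrivial
stabilizer contains a nontrivial semisimple element or an involution.
The points fixed by some conjugate of $g$ form a set that is not dense,
provided that
\begin{equation}\label{eq:codim}
\operatorname{codim}(\text{fixed locus of }g)
>\dim(\text{conjugacy class of }g).
\end{equation}
Every semisimple element of $G$ or $H$ is conjugate, in that group, to an
element of $T$; for $H$ this uses that the component group has order $2$.
Elements of $T$ have only finitely many different fixed loci, and we will see
that there are finitely many classes of involutions. So it is enough to verify
\eqref{eq:codim}.

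\emph{The group $G$.}
Let $1\ne g\in T$. The dimension of its class is the number of roots that are
nontrivial on $g$, which is the number of root monomials not fixed by $g$.
In addition, $g$ does not fix all the monomials $x_i^3x_j$, since every root is
a difference of two of their weights. This gives \eqref{eq:codim}.

An involution is conjugate to the permutation $(12)$ or $(12)(34)$. These
classes have dimension $6$ and $8$. On the $24$ monomials, the two permutations
have $10$ and $12$ orbits of length two. So their fixed loci have codimension
$10$ and $12$, and \eqref{eq:codim} holds.

\emph{The group $H$.}
Classes in the identity component have dimension at most $\dim H-\dim T=4$, and
finitely many of them are unipotent. Let $\tau=(12)(34)$.
An element of the other component is conjugate to $(g,1)\tau$ with
$g\in\GL(X)$. If it is an involution then $g$ is scalar, and the element is
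conjugate to $\tau$. The centralizer of $\tau$ contains a diagonal copy of
$\PGL_2$, so this class also has dimension at most $4$.

A nontrivial element of $T$ is nontrivial on at least six roots, and all root
monomials occur in $B'$. An involution has a fixed locus of codimension at
least $10$ in $B$, and so of codimension at least $10-4=6$ in $B'$.
Thus \eqref{eq:codim} holds in both cases.
\end{proof}

\subsection{Reduction to a dihedral group}

\begin{lem}\label{lem:grassmannian}
Every twist of the $8$-dimensional $G$-variety $\Gr(2,\Lambda^2V)$ is rational.
The plane $\langle x_1\wedge x_3,\ x_2\wedge x_4\rangle$ is a slice in it with
group $H$.
\end{lem}

\begin{proof}
A $G$-torsor over a field $K$ corresponds to a central simple algebra $A$ of
degree $4$. The induced $\PGL(\Lambda^2V)$-torsor corresponds to an algebra $A'$
of degree $6$ that is Brauer equivalent to $A\otimes A$ (see \S3 of
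\cite{KMRT}). As in Albert's classical theorem, the index of $A'$ divides both
$6$ and $4$. So $A'\cong M_3(D)$ for a quaternion algebra $D$, possibly split.
The twisted Grassmannian parametrizes the right $D$-submodules of $D^3$ of
dimension $4$ over $K$. The submodules $(1,d,d')D$ form an open subset
isomorphic to $\bbA^8_K$.

The only decomposable vectors in the given plane are the multiples of
$x_1\wedge x_3$ and $x_2\wedge x_4$, which gives (S1).
The subspace $\Hom(X,Y)$ of the Lie algebra annihilates $x_2\wedge x_4$ and
takes $x_1\wedge x_3$ onto $X\wedge Y$. The analogous statement holds for
$\Hom(Y,X)$, and together they give (S2).
\end{proof}

Regard $1,2,3,4$ as the vertices of a square, in cyclic order. The monomial
elements of $H$ form the group $N=T\rtimes D_8$, where $D_8$ is the symmetry
group of the square. Let $Z$ be the span of the eight root monomials of weight
$\varepsilon_i-\varepsilon_l$ with $i$ and $l$ adjacent. Write $z_{il}$ for the
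corresponding coordinates.

\begin{lem}\label{lem:square}
The group $N$ acts generically freely on $Z$, and $Z/N$ is rational.
\end{lem}

\begin{proof}
The weights of $Z$ generate the root lattice, which is the character group of
$T$. The invariant Laurent monomials are the cycles on the square. With indices
modulo $4$, they are generated by
\[
m_i=z_{i,i+1}z_{i+1,i},\qquad n_+=\prod_iz_{i,i+1},\qquad
n_-=\prod_iz_{i+1,i},
\]
subject to $n_+n_-=m_1m_2m_3m_4$. The group $D_8$ permutes the $m_i$
faithfully, so the action of $N$ is generically free by
Lemma~\ref{lem:monomial}.

The group $D_8$ is generated by three reflections, each of which exchanges
$n_+$ and $n_-$:
\[
r_1\colon m_1\leftrightarrow m_3,\qquad
r_2\colon m_2\leftrightarrow m_4,\qquad
r_3\colon m_1\leftrightarrow m_2,\ m_3\leftrightarrow m_4 .
\]
Put $b=m_1+m_3$ and $b'=m_2+m_4$, and define
\[
\alpha=\frac{m_1}{b},\quad \beta=\frac{m_2}{b'},\quad \xi=\frac{b}{b+b'},\quad
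u=\alpha^2+\alpha,\quad v=\beta^2+\beta .
\]
Then $L:=\bbk(m_1,\dots,m_4)=\bbk(b+b',\xi,\alpha,\beta)$. On these generators,
$r_1$ adds $1$ to $\alpha$, and $r_2$ adds $1$ to $\beta$, while $r_3$ exchanges
$\alpha$ and $\beta$ and adds $1$ to $\xi$. Taking invariants of
$\langle r_1,r_2\rangle$ and then of $r_3$, we find
\[
L^{D_8}=\bbk(b+b',\eta,e_1,e_2),\qquad
e_1=u+v,\quad e_2=uv,\quad \eta=\xi+\frac{u}{u+v}.
\]
Each of $r_1,r_2,r_3$ adds $1$ to $\theta=\alpha+\beta+\xi$, and
\[
\theta^2+\theta=e_1+\eta^2+\eta+e_2/e_1^2 .
\]

Put $\nu_\pm=n_\pm/(bb')$, so that $\nu_+\nu_-=uv=e_2$. The functions
\[
y=\nu_++\nu_-,\qquad x=\nu_++\theta y
\]
are $D_8$-invariant. We have $\nu_+=x+\theta y$ and $\nu_-=x+(\theta+1)y$.
Hence $\bbk(Z)^T=L(x,y)$, and $\bbk(Z)^N=L^{D_8}(x,y)$.
The relation $\nu_+\nu_-=e_2$ becomes
\[
e_2\Bigl(1+\frac{y^2}{e_1^2}\Bigr)=x^2+xy+(e_1+\eta^2+\eta)y^2 .
\]
The factor in parentheses on the left is nonzero, because $y$ is transcendental
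over $L$. We can therefore solve for $e_2$, and
\[
\bbk(Z)^N=\bbk(b+b',\eta,e_1,x,y).
\]
This field has transcendence degree $8-3=5$, so it is purely transcendental.
\end{proof}

\begin{prop}\label{prop:quartics}
We have $\calH_{4,3}\sim(Z/N)\times\bbA^{14}$.
\end{prop}

\begin{proof}
The maps $\calA\to B$ and $B\to B'$ are affine bundles of rank $10$ and $4$,
for $G$ and $H$ respectively. By Lemmas~\ref{lem:noname}, \ref{lem:slice},
\ref{lem:free} and \ref{lem:grassmannian},
\begin{align*}
\calA/G&\sim(B/G)\times\bbA^{10}
\sim\bigl((B\times\Gr(2,\Lambda^2V))/G\bigr)\times\bbA^2\\
&\sim(B/H)\times\bbA^2\sim(B'/H)\times\bbA^6 .
\end{align*}
Let $E_0=(\End(X)/\bbk)\oplus(\End(Y)/\bbk)$, a $6$-dimensional representation
of $H$. By Lemma~\ref{lem:noname} again, $\calA/G\sim(B'\times E_0)/H$.

The classes of diagonal matrices form a $2$-dimensional subspace
$\Sigma\subset E_0$. A general diagonal $2\times2$ matrix has distinct
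eigenvalues. So its class modulo scalars determines its two eigenlines, and its
commutators include all off-diagonal matrices. Thus $\Sigma$ is a slice with
group $N$, and
\[
\calA/G\sim(B'\times\Sigma)/N .
\]
The group $N$ fixes $x_1x_2x_3x_4$ and permutes the lines spanned by the other
monomials. Hence the coordinate projection $B'\times\Sigma\to Z$ is an affine
bundle of rank $22-8=14$. The result follows from Lemmas~\ref{lem:noname} and
\ref{lem:square}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For cubic threefolds, combine Proposition~\ref{prop:threefolds} with
Lemma~\ref{lem:unitary}. For cubic fourfolds, combine
Proposition~\ref{prop:fourfolds} with Lemma~\ref{lem:triangle}.
For quartic surfaces, combine Proposition~\ref{prop:quartics} with
Lemma~\ref{lem:square}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
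By Lemma~\ref{lem:threefoldSlice}, a general cubic in five variables is
equivalent to an element of $E_1$, unique up to $G_1$. The group $G_1$ preserves
the hyperplane $z=0$, so this hyperplane is canonical.
By \eqref{eq:translation}, each $N$-orbit in $E_1$ contains exactly one form
without the monomials $zx_i^2$. These are the forms \eqref{eq:threefold}, and
$G_1/N=U_4\times\bbG_m$ acts on the set of $N$-orbits. This proves (1).

By Lemma~\ref{lem:fourfoldSlice}, a general cubic in six variables is
equivalent to an element of $E_2$, unique up to $G_2$.
Apply Lemmas~\ref{lem:slice} and \ref{lem:lang} to the projection $E_2\to R$.
The fiber over $\Psi$ consists of the forms \eqref{eq:fourfold}, and the
stabilizer of $\Psi$ acts linearly on $S^3X\oplus S^3Y$. This proves (2).
\end{proof}

\begin{remark}
Smooth quartic surfaces form an open subset of the moduli space of polarized K3
surfaces of degree $4$. So the component of that moduli space which contains
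them is rational in characteristic $2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD}
M.~Artebani and I.~Dolgachev, \emph{The Hesse pencil of plane cubic curves},
Enseign. Math. (2) \textbf{55} (2009), 235--273.

\bibitem{Beauville}
A.~Beauville, \emph{Sur les hypersurfaces dont les sections hyperplanes sont \`a
module constant}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990,
121--133.

\bibitem{Luroth}
A.~Beauville, \emph{The L\"uroth problem}, arXiv:1507.02476.

\bibitem{BF}
G.~Berhuy and G.~Favi, \emph{Essential dimension: a functorial point of view
(after A.~Merkurjev)}, Doc. Math. \textbf{8} (2003), 279--330.

\bibitem{BK}
F.~Bogomolov and P.~Katsylo, \emph{Rationality of some quotient varieties},
Mat. Sb. \textbf{126(168)} (1985), 584--589.

\bibitem{Bohning}
C.~B\"ohning, \emph{The rationality problem in invariant theory},
arXiv:0904.0899.

\bibitem{BBK}
C.~B\"ohning, H.-C.~Graf von Bothmer and J.~Kr\"oker, \emph{Rationality of
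moduli spaces of plane curves of small degree}, arXiv:0904.0890.

\bibitem{CK}
D.~Carlisle and P.~Kropholler, \emph{Rational invariants of certain orthogonal
and unitary groups}, Bull. London Math. Soc. \textbf{24} (1992), 57--60.

\bibitem{Cheng}
R.~Cheng, \emph{$q$-bic forms}, arXiv:2301.09929.

\bibitem{Dickson}
L.~E.~Dickson, \emph{A fundamental system of invariants of the general modular
linear group with a solution of the form problem}, Trans. Amer. Math. Soc.
\textbf{12} (1911), 75--98.

\bibitem{DD}
I.~Dolgachev and A.~Duncan, \emph{Automorphisms of cubic surfaces in positive
characteristic}, arXiv:1712.01167.

\bibitem{Formanek}
E.~Formanek, \emph{The center of the ring of $3\times3$ generic matrices},
Linear and Multilinear Algebra \textbf{7} (1979), 203--212;
\emph{The center of the ring of $4\times4$ generic matrices}, J. Algebra
\textbf{62} (1980), 304--319.

\bibitem{KMRT}
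M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of
involutions}, Amer. Math. Soc., 1998.

\bibitem{GIT}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory},
3rd ed., Springer, 1994.

\bibitem{NR}
E.~Nart and C.~Ritzenthaler, \emph{Non hyperelliptic curves of genus three over
finite fields of characteristic two}, arXiv:math/0312366.

\bibitem{Procesi}
C.~Procesi, \emph{Non-commutative affine rings}, Atti Accad. Naz. Lincei Mem.
Cl. Sci. Fis. Mat. Natur. (8) \textbf{8} (1967), 237--255.

\bibitem{RV}
Z.~Reichstein and A.~Vistoli, \emph{Birational isomorphisms between twisted
group actions}, arXiv:math/0504306.

\end{thebibliography}

\end{document}
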